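\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\io}{\int_\Omega}
\newcommand{\Tm}{T_{\rm max}}
\newcommand{\F}{\mathcal F}
\allowdisplaybreaks

\title{A short proof of global boundedness in two-dimensional chemotaxis--Navier--Stokes systems with weakly singular sensitivity and sub-logistic sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k,\eta\in(0,1)$. Le and Cheskidov showed that the system
\[
\begin{cases}
n_t+u\cdot\nabla n=\Delta n-\chi\nabla\cdot(nc^{-k}\nabla c)+rn-\frac{\mu n^2}{\log^\eta(n+e)},\\
c_t+u\cdot\nabla c=\Delta c-\alpha c+\beta n,\\
u_t+(u\cdot\nabla)u=\Delta u-\nabla P+n\nabla\phi+f,\qquad \nabla\cdot u=0,
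\end{cases}
\]
has global bounded classical solutions in smooth bounded planar domains. We give a short proof under the same hypotheses. A single Gronwall argument leads from the basic energy bounds to an $L^p$ bound for $n$ and $nc^{-k}$, with no $L\log L$ estimate in between. The proof also gives the absorbing set and the persistence of mass.
\end{abstract}

{\small\noindent\textbf{\textit{Mathematics Subject Classification:}} 35B45, 35K55, 35Q92, 92C17}

\section{Introduction}

Cells that move towards a chemical which they secrete tend to aggregate. In the model of Keller and Segel \cite{KS},
\[
n_t=\Delta n-\nabla\cdot(n\nabla c),\qquad c_t=\Delta c-c+n,
\]
this can drive the cell density $n$ to blow up, even in two dimensions. Degradation of cells works against aggregation. Xiang \cite{Xiang} showed that in the plane a \emph{sub-logistic} death term of order $n^2/\log^\eta n$, with $\eta\in(0,1)$, already keeps solutions bounded.

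The Weber--Fechner law suggests the \emph{singular} flux $\chi nc^{-k}\nabla c$ with $k=1$. For small $\chi$, Winkler \cite{W11} obtained global solutions by means of the functional $\int n^pc^{-q}$, and Fujie \cite{Fujie} proved their boundedness using a uniform lower bound for $c$. With a death term the mass is not conserved, and such a lower bound is no longer available at the outset. In the \emph{weakly singular} range $k\in(0,1)$, planar boundedness results were nevertheless found in \cite{Zhao,Le1} for an elliptic signal equation, and in \cite{Le2} for a parabolic one with quadratic degradation.

For cells suspended in a fluid, Tao and Winkler \cite{TW} treated constant sensitivity with quadratic degradation. Black, Lankeit and Mizukami \cite{BLM} proved global existence for $k=1$ and small $\chi$, using that incompressible transport leaves $\int n^pc^{-q}$ unchanged. Ahn and Hwang \cite{AH} recently proved boundedness for decaying sensitivities without any source, when the signal equation is elliptic. We are concerned with the fully parabolic problem
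\begin{equation}\label{sys}
\begin{cases}
n_t+u\cdot\nabla n=\Delta n-\chi\nabla\cdot\Big(\dfrac{n}{c^k}\nabla c\Big)+rn-\dfrac{\mu n^2}{\log^\eta(n+e)},\\
c_t+u\cdot\nabla c=\Delta c-\alpha c+\beta n,\\
u_t+(u\cdot\nabla)u=\Delta u-\nabla P+n\nabla\phi+f,\\
\nabla\cdot u=0
\end{cases}
\qquad\text{in }\Omega\times(0,\infty),
\end{equation}
which was studied by Le and Cheskidov \cite{LC}.

\medskip
\textbf{Main results.} The three theorems below are due to \cite{LC}; our contribution is a simpler proof. Throughout, $\Omega\subset\mathbb R^2$ is a bounded domain with smooth boundary, and
\begin{equation}\label{par}
\begin{gathered}
r,\mu,\alpha,\beta,\chi>0,\qquad k,\eta\in(0,1),\\
\phi\in W^{2,\infty}(\Omega),\qquad f\in C^1(\bar\Omega\times[0,\infty))\cap L^\infty(\Omega\times(0,\infty)).
\end{gathered}
\end{equation}
We prescribe
\begin{equation}\label{bc}
\partial_\nu n=\partial_\nu c=0,\quad u=0\quad\text{on }\partial\Omega\times(0,\infty),\qquad (n,c,u)|_{t=0}=(n_0,c_0,u_0).
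\end{equation}
Let $\mathcal P$ be the Helmholtz projection and $A=-\mathcal P\Delta$ the Dirichlet Stokes operator in $L^2_\sigma(\Omega)$. The data are required to satisfy
\begin{equation}\label{data}
\begin{cases}
n_0\in C^0(\bar\Omega),\quad n_0\ge0,\quad n_0\not\equiv0,\\
c_0\in W^{1,\infty}(\Omega),\quad c_0>0\text{ in }\bar\Omega,\\
u_0\in D(A^\gamma)\quad\text{for some }\gamma\in(\frac12,1).
\end{cases}
\end{equation}

\begin{theorem}\label{thm1}
Assume \eqref{par} and \eqref{data}. Then \eqref{sys}, \eqref{bc} has a global classical solution, with
\[
n,c,u\in C^0(\bar\Omega\times[0,\infty))\cap C^{2,1}(\bar\Omega\times(0,\infty)),\qquad P\in C^{1,0}(\bar\Omega\times(0,\infty)).
\]
It satisfies $n,c>0$ in $\bar\Omega\times(0,\infty)$ and
\[
\sup_{t>0}\Big\{\|n(t)\|_{L^\infty(\Omega)}+\|c(t)\|_{W^{1,\infty}(\Omega)}+\|u(t)\|_{L^\infty(\Omega)}\Big\}<\infty .
\]
\end{theorem}

At large times the bound forgets the initial data.

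\begin{theorem}\label{thm2}
For each $\lambda\in(0,1)$ there is $C>0$, independent of the initial data, such that this solution satisfies
\[
\limsup_{t\to\infty}\Big\{\|n(t)\|_{C^0(\bar\Omega)}+\|c(t)\|_{W^{1,\infty}(\Omega)}+\|u(t)\|_{C^{0,\lambda}(\bar\Omega)}\Big\}\le C .
\]
\end{theorem}

Finally, the population does not die out.

\begin{theorem}\label{thm3}
Let $\overline m$ be the unique positive root of $\mu\overline m=r\log^\eta(\overline m+e)$. The solution satisfies
\[
0<\inf_{t\ge0}\io n(t)\le\sup_{t\ge0}\io n(t)\le\max\Big\{\io n_0,\ |\Omega|\overline m\Big\},
\]
and, with some $\underline M>0$ independent of the initial data,
\[
\underline M\le\liminf_{t\to\infty}\io n(t)\le\limsup_{t\to\infty}\io n(t)\le|\Omega|\overline m .
\]
\end{theorem}

\textbf{Challenges and main ideas.} There are two obstacles: $c$ has no known uniform lower bound, and the death term gives a time-averaged bound only for $H=\io n^2/\log^\eta(n+e)$, not for $\io n^2$. The proof in \cite{LC} overcomes them in stages. It estimates $u$ by a Moser--Trudinger inequality. It then bounds an entropy containing $\io n\log n$ and $\io n\log c$, which requires control of $\io|\nabla c|^4/c^2$ and a case distinction at $k=\frac12$. It reaches $L^p$ through the evolution of $\io|\nabla c|^{2p}$ and a logarithmically refined Gagliardo--Nirenberg inequality.

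We need none of these steps. For a fixed large $p$, put
\[
L=\log\Big(e+\io n^p\Big(1+\frac1c\Big)^{kp}\Big),\qquad E=1+\io|\nabla c|^2+\io|\nabla u|^2,
\]
and let $D=\io|\Delta c|^2+\io|Au|^2$ be the dissipation of $E$. The weight absorbs the singularity at $c=0$, and we find that $L$ grows at most at a rate of order $E^{1/\eta-1}D$. This is exactly the rate at which $E^{1/\eta}$ is dissipated. In return $E^{1/\eta}$ is fed by $E^{1/\eta-1}\io n^2$, and cutting $n$ at the level $e^L$ gives $\io n^2\le2L^\eta H+1$. Since $E^{1/\eta-1}L^\eta\le E^{1/\eta}+L$, the functional
\[
\F=L+KE^{1/\eta}
\]
satisfies a Gronwall inequality whose coefficient is bounded in time average.

Several ingredients are borrowed. The weighted integral is a variant of the functional of \cite{W11}, used with a fluid in \cite{BLM} and for $k<1$ in \cite{LC}, and we differentiate it in the manner of the relative entropies of \cite{MMP}. Closing an estimate through the logarithm of a higher norm is an old idea; see \cite{BG}. The energy inequalities and the final semigroup arguments are customary \cite{W12,TW}, and the upper bound for the mass follows \cite{LC}. What we add is the coupling of $L$ with $E^{1/\eta}$, together with a weight that bounds $n$ and $nc^{-k}$ at once.

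\medskip
\textbf{Plan of the paper.} Section~\ref{S2} lists the standard facts we use, and Section~\ref{S3} contains the energy estimates. The bound for $\F$ is proved in Section~\ref{S4}. The theorems are deduced in Section~\ref{S5}.

\section{Preliminaries}\label{S2}

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. The positive constants $C$ and $\delta$ may change from line to line. They may depend on $\Omega$, on the quantities in \eqref{par} and on fixed exponents, but never on $t$ or on the initial data.

We start from the usual local theory.

\begin{lemma}\label{local}
There are $\Tm\in(0,\infty]$ and a classical solution of \eqref{sys}, \eqref{bc} on $(0,\Tm)$, with the regularity and positivity stated in Theorem~\ref{thm1} up to time $\Tm$, and with $c\in L^\infty_{\rm loc}([0,\Tm);W^{1,4}(\Omega))$. If $\Tm<\infty$, then
\begin{equation}\label{ext}
\limsup_{t\nearrow\Tm}\big\{\|n(t)\|_\infty+\|c(t)\|_{W^{1,4}}+\|A^\gamma u(t)\|_2\big\}=\infty .
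\end{equation}
\end{lemma}

\begin{proof}
This is the standard contraction argument in $L^\infty((0,T);C^0(\bar\Omega)\times W^{1,4}(\Omega)\times D(A^\gamma))$, followed by parabolic and Stokes regularity; see \cite[Lemma 2.1]{W12} and \cite[Lemma 2.1]{BLM}. The locally Lipschitz source and the force $f$ do not affect it (cf.\ \cite{TW}). The comparison principle gives $n\ge0$ and $c\ge e^{-\alpha t}\min c_0$. Hence on any bounded time interval $c^{-k}$ may be replaced by a smooth bounded function of $c$, and the singularity does not enter \eqref{ext}. The strong maximum principle gives $n>0$ for $t>0$.
\end{proof}

This solution is fixed from now on, and $\tau:=\min\{1,\Tm/2\}$. The following terminology lets us prove Theorems~\ref{thm1} and~\ref{thm2} together. Let $h\ge0$ be a continuous function on $(0,\Tm)$ associated with the solution. We call $h$ \emph{controlled} if $\limsup_{t\nearrow\Tm}h(t)$ is finite and, in the case $\Tm=\infty$, is bounded by a constant independent of the initial data. We call $h$ \emph{controlled in mean} if the same is true of $\int_{t-\tau}^th$.

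Sums and products of controlled functions are controlled. If $h$ is controlled, so is $\sup_{[t-\tau,t]}h$. Consequently, the product of a controlled function and one that is controlled in mean is controlled in mean.

\begin{lemma}\label{ode}
Let $y\in C^1((0,\Tm))$ and $d,h\in C^0((0,\Tm))$ be nonnegative, with $y'+\delta y+d\le h$. If $h$ is controlled in mean, then $y$ is controlled and $d$ is controlled in mean.
\end{lemma}

\begin{proof}
Let $B=1+\limsup_{t\nearrow\Tm}\int_{t-\tau}^th$, and choose $t_0\in(\tau,\Tm)$ with $\int_{t-\tau}^th\le B$ for $t\ge t_0$. Covering $[t_0,t]$ by the intervals $[t-(j+1)\tau,t-j\tau]$ gives
\[
y(t)\le e^{-\delta(t-t_0)}y(t_0)+\int_{t_0}^te^{-\delta(t-s)}h(s)\,ds\le e^{-\delta(t-t_0)}y(t_0)+\frac{B}{1-e^{-\delta\tau}} .
\]
Moreover, $\int_{t-\tau}^td\le y(t-\tau)+\int_{t-\tau}^th$. Both claims follow, as $\tau=1$ when $\Tm=\infty$.
\end{proof}

We use the planar Gagliardo--Nirenberg inequality
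\begin{equation}\label{GN}
\|\psi\|_{2/s}\le C\|\psi\|_2^{s}\,\|\psi\|_{W^{1,2}}^{1-s}\qquad(0<s<1),
\end{equation}
and $W^{2,2}$ regularity for the Neumann and Stokes problems \cite{Sohr}, in the form
\begin{equation}\label{ell}
\|\nabla c\|_{W^{1,2}}\le C\|\Delta c\|_2,\qquad\|u\|_{W^{2,2}}\le C\|Au\|_2 .
\end{equation}
For $0<t\le1$, the Neumann heat semigroup satisfies \cite[Lemma 1.3]{W10}
\begin{equation}\label{heat}
\|\nabla^je^{t\Delta}\psi\|_{q_2}\le Ct^{-\frac j2-\frac1{q_1}+\frac1{q_2}}\|\psi\|_{q_1},\qquad
\|\nabla e^{t\Delta}\psi\|_\infty\le C\|\nabla\psi\|_\infty,
\end{equation}
where $j\in\{0,1\}$ and $1\le q_1\le q_2\le\infty$. (The second bound is the limit of part (iii) of that lemma, whose constant is independent of the exponent.) By duality from the case $(j,q_1,q_2)=(1,1,\frac43)$,
\begin{equation}\label{div}
\|e^{t\Delta}\nabla\cdot J\|_\infty\le Ct^{-3/4}\|J\|_4\qquad\text{if }J\in C^1(\bar\Omega;\mathbb R^2)\text{ and }J\cdot\nu=0\text{ on }\partial\Omega .
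\end{equation}
Finally, let $0<\kappa<1$. The spectral theorem gives $\|A^\kappa e^{-tA}\|\le t^{-\kappa}$ on $L^2_\sigma(\Omega)$, and \eqref{ell} gives $D(A^\kappa)\hookrightarrow W^{2\kappa,2}(\Omega)$ by interpolation. Sobolev's embedding and duality then yield
\begin{equation}\label{stokes}
\begin{aligned}
\|\psi\|_{C^{0,2\kappa-1}(\bar\Omega)}&\le C\|A^\kappa\psi\|_2&&\text{if }\tfrac12<\kappa<1,\\
\|A^{-\sigma}\mathcal P\psi\|_2&\le C\|\psi\|_q&&\text{if }0<\sigma<\tfrac12\text{ and }\tfrac1q=\tfrac12+\sigma .
\end{aligned}
\end{equation}

\section{A Priori Estimates}\label{S3}

Write $\ell(s):=\log^\eta(s+e)$. Since $1\le\ell(s)\le\log(s+e)\le1+\sqrt s$, we have
\begin{equation}\label{sqrt}
\frac{s}{\ell(s)}\ge\sqrt s-1\qquad\text{for all }s\ge0 .
\end{equation}
On $(0,\Tm)$ we define
\begin{gather*}
m:=\io n,\qquad H:=\io\frac{n^2}{\ell(n)},\qquad G:=\|c\|_2^2+\|u\|_2^2,\\
E:=1+\|\nabla c\|_2^2+\|\nabla u\|_2^2,\qquad D:=\|\Delta c\|_2^2+\|Au\|_2^2 .
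\end{gather*}
The first lemma collects what comes directly from the death term.

\begin{lemma}\label{basic}
The functions $m$ and $G$ are controlled, and $H$ and $E$ are controlled in mean.
\end{lemma}

\begin{proof}
Integrating the first equation gives
\begin{equation}\label{mass}
m'=rm-\mu H .
\end{equation}
By \eqref{sqrt}, $(r+1)m\le\frac\mu2H+C$. Thus $m'+m+\frac\mu2H\le C$, and Lemma~\ref{ode} gives the claims for $m$ and $H$.

Next we test the equations for $c$ and $u$ with $c$ and $u$. The transport terms vanish, so
\[
\tfrac12G'+\|\nabla c\|_2^2+\alpha\|c\|_2^2+\|\nabla u\|_2^2=\beta\io nc+\io(n\nabla\phi+f)\cdot u\le C(1+\|n\|_{4/3})(\|c\|_4+\|u\|_4).
\]
The embedding $W^{1,2}\hookrightarrow L^4$, Poincar\'e's inequality for $u$ and Young's inequality lead to
\[
G'+\delta G+\delta E\le C\big(1+\|n\|_{4/3}^2\big).
\]
By H\"older's inequality and \eqref{sqrt}, $\|n\|_{4/3}^2\le m^{1/2}\io n^{3/2}\le m^{1/2}(H+m)$. This is controlled in mean, and Lemma~\ref{ode} applies again.
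\end{proof}

The signal and the fluid can also be treated together at the level of gradients. Their equations read
\begin{equation}\label{R}
\begin{aligned}
c_t-\Delta c+\alpha c&=R_c,& R_c&:=\beta n-u\cdot\nabla c,\\
u_t+Au&=\mathcal PR_u,& R_u&:=n\nabla\phi+f-(u\cdot\nabla)u .
\end{aligned}
\end{equation}

\begin{lemma}\label{grad}
On $(0,\Tm)$ we have $E'+\frac12D\le C\big(1+GE^2+\io n^2\big)$.
\end{lemma}

\begin{proof}
Testing \eqref{R} with $-2\Delta c$ and $2Au$ gives
\[
E'+D\le\|R_c\|_2^2+\|R_u\|_2^2\le C\Big(1+\io n^2\Big)+C\|u\|_4^2\big(\|\nabla c\|_4^2+\|\nabla u\|_4^2\big).
\]
By \eqref{GN} and \eqref{ell}, the last term is at most $C(GE)^{1/2}(ED)^{1/2}\le\frac12D+CGE^2$.
\end{proof}

\section{\texorpdfstring{Boundedness of $n$ in $L^p$}{Boundedness of n in Lp}}\label{S4}

We fix $p:=\frac4{1-k}>4$ and set
\[
\rho:=n\Big(1+\frac1c\Big)^k,\qquad y:=e+\io\rho^p,\qquad L:=\log y\ge1 .
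\]
Note that $\rho\ge n$ and $\rho\ge nc^{-k}$. The next lemma is the only a priori estimate in which the singularity has to be absorbed.

\begin{lemma}\label{weight}
There are $\delta,C_1>0$, independent of the initial data, such that
\[
L'+\delta L^2\le C_1\big(1+E^{1/\eta-1}D\big)\qquad\text{on }(0,\Tm).
\]
\end{lemma}

\begin{proof}
Let $\theta:=\frac{kp}{p-1}$, which lies in $(0,1)$ because $p(1-k)>1$. Put
\[
a:=\frac1{c(1+c)},\qquad v:=\Big(\frac c{1+c}\Big)^\theta,\qquad w:=\frac nv,\qquad X:=\frac{\nabla w}w,\qquad b:=\chi c^{-k}\nabla c .
\]
Then $\rho^p=vw^p=n^pv^{1-p}$. Regarded as a function of $c$, the weight $v$ satisfies
\[
\frac{dv}{dc}=\theta av,\qquad\frac{d^2v}{dc^2}=\theta a^2v\,(\theta-1-2c)\le-\theta(1-\theta)a^2v .
\]
Since $ac\le1$, the equation for $c$ therefore implies
\begin{equation}\label{super}
v_t+u\cdot\nabla v-\Delta v\ge\theta v\big(\beta an-\alpha+(1-\theta)a^2|\nabla c|^2\big).
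\end{equation}
As $\io u\cdot\nabla(\rho^p)=0$, we have
\[
\frac d{dt}\io\rho^p=p\io w^{p-1}(n_t+u\cdot\nabla n)-(p-1)\io w^p(v_t+u\cdot\nabla v).
\]
We insert the equation for $n$ and \eqref{super}, and integrate by parts. There are no boundary terms, because $\partial_\nu n=\partial_\nu v=b\cdot\nu=0$. Since $\nabla n-w\nabla v=v\nabla w$, the diffusion terms and the taxis term become
\begin{align*}
p\io w^{p-1}\Delta n-(p-1)\io w^p\Delta v&=-p(p-1)\io\rho^p|X|^2,\\
-p\io w^{p-1}\nabla\cdot(nb)&=p(p-1)\io\rho^p\,X\cdot b .
\end{align*}
Using $X\cdot b\le\frac12|X|^2+\frac12|b|^2$ and $(p-1)\theta=kp$, we arrive at
\begin{equation}\label{id}
\frac1p\frac d{dt}\io\rho^p\le\io\rho^p\Big\{\frac{p-1}2\big(|b|^2-|X|^2\big)-k(1-\theta)a^2|\nabla c|^2-\frac{\mu n}{\ell(n)}-k\beta an+r+k\alpha\Big\}.
\end{equation}

Three pointwise bounds simplify the right-hand side. First, $1/c\le1+a$ and $k<1$, so Young's inequality gives
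\[
\frac{p-1}2|b|^2\le\frac{k(1-\theta)}2a^2|\nabla c|^2+C|\nabla c|^2 .
\]
Second, the function $Z:=\rho^{p/2}=v^{1/2}w^{p/2}$ satisfies $\nabla Z=\frac12Z(pX+\theta a\nabla c)$, whence
\[
|\nabla Z|^2\le C\rho^p\big(|X|^2+a^2|\nabla c|^2\big).
\]
Third, $\rho\le n(1+1/c)\le2n+an$, so by \eqref{sqrt}
\[
\frac{\mu n}{\ell(n)}+k\beta an\ge\mu(\sqrt n-1)+k\beta(\sqrt{an}-1)\ge\delta\sqrt\rho-C .
\]
Thus \eqref{id} implies
\begin{equation}\label{y}
y'+\delta\|Z\|_{W^{1,2}}^2+\delta\io\rho^{p+\frac12}\le C\io Z^2|\nabla c|^2+Cy .
\end{equation}

We now apply H\"older's inequality, then \eqref{GN} with $s=\eta$ and $s=1-\eta$, together with \eqref{ell} and $\|Z\|_2^2\le y$:
\[
\io Z^2|\nabla c|^2\le\|Z\|_{2/\eta}^2\|\nabla c\|_{2/(1-\eta)}^2\le C\,y^\eta\|Z\|_{W^{1,2}}^{2(1-\eta)}E^{1-\eta}D^\eta
=C\big(\|Z\|_{W^{1,2}}^2\big)^{1-\eta}\big(yE^{1/\eta-1}D\big)^\eta .
\]
By Young's inequality, the first term on the right of \eqref{y} is thus at most $\delta\|Z\|_{W^{1,2}}^2+CyE^{1/\eta-1}D$, with the $\delta$ of \eqref{y}. Finally, H\"older's inequality and $y^{1/(2p)}=e^{L/(2p)}\ge L^2/(8p^2)$ show that $\io\rho^{p+1/2}\ge\delta yL^2-C$. Dividing \eqref{y} by $y$ completes the proof.
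\end{proof}

We can now close the estimate.

\begin{lemma}\label{key}
The functions $\|\rho\|_p$ and $E$ are controlled.
\end{lemma}

\begin{proof}
Where $n\le y$ we have $\ell(n)\le\log^\eta(2y)\le2L^\eta$. Where $n>y$ we have $n^2\le n^p/y\le\rho^p/y$. Hence
\begin{equation}\label{n2}
\io n^2\le2L^\eta H+1 .
\end{equation}
Enlarge $C_1$ so that $K:=2\eta C_1\ge1$, and let
\[
\F:=L+KE^{1/\eta}\ge1 .
\]
We multiply the inequality of Lemma~\ref{grad} by $\frac K\eta E^{1/\eta-1}$ and add it to that of Lemma~\ref{weight}. The terms containing $D$ cancel. By \eqref{n2}, and since $L\le\F$ and $E\le\F^\eta$, what remains is
\begin{equation}\label{F}
\F'+\delta L^2\le C_1+CE^{1/\eta-1}\big(1+GE^2+L^\eta H\big)\le C(1+GE+H)\,\F .
\end{equation}
The term $L^2$ supplies the damping, because
\[
\eta\,\F\log\F\le\F^{1+\eta}\le2L^{1+\eta}+2\big(KE^{1/\eta}\big)^{1+\eta}\le2L^2+2K^\eta E\F .
\]
Inserting this in \eqref{F} and dividing by $\F$, we obtain
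\[
(\log\F)'+\delta\log\F\le C(E+GE+H).
\]
The right-hand side is controlled in mean by Lemma~\ref{basic}. By Lemma~\ref{ode}, $\log\F$ is controlled, and hence so are $L$, $\|\rho\|_p$ and $E$.
\end{proof}

\section{Global boundedness, absorbing sets and mass persistence}\label{S5}

\subsection{Pointwise bounds}

It remains to apply Duhamel's formula to each equation in turn. The first equation has the form
\[
n_t=\Delta n-\nabla\cdot J+g(n),\qquad J:=nu+\chi nc^{-k}\nabla c,\qquad g(s):=rs-\frac{\mu s^2}{\ell(s)} .
\]
Here $J\cdot\nu=0$ on $\partial\Omega$, and $g\le C$ by \eqref{sqrt}. Since $n\ge0$ and $e^{t\Delta}$ preserves order, Duhamel's formula on $[t-s,t]$, \eqref{heat} and \eqref{div} give
\begin{equation}\label{ninf}
\|n(t)\|_\infty\le Cs^{-1}m(t-s)+Cs^{1/4}\Big(1+\sup_{[t-\tau,t]}\|J\|_4\Big)\qquad\text{for }0<s\le\tau<t<\Tm .
\end{equation}

\begin{lemma}\label{boot}
For each $\kappa\in(\frac12,1)$, the functions $\|A^\kappa u\|_2$, $\|c\|_{W^{1,\infty}}$, $\|J\|_4$ and $\|n\|_\infty$ are controlled.
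\end{lemma}

\begin{proof}
By Lemmas~\ref{basic} and~\ref{key}, $G$, $E$ and $\|n\|_4\le\|\rho\|_4$ are controlled. Let $t\in(\tau,\Tm)$.

Put $\sigma=\frac{1-\kappa}2$ and $\frac1q=\frac12+\sigma$. Then
\[
\|R_u\|_q\le C(1+\|n\|_2)+\|u\|_{1/\sigma}\|\nabla u\|_2\le C(\|n\|_2+E)
\]
is controlled. Writing $A^\kappa=A^{\kappa+\sigma}A^{-\sigma}$ and using \eqref{stokes}, we get
\[
\|A^\kappa u(t)\|_2\le\tau^{-\kappa}\|u(t-\tau)\|_2+C\int_{t-\tau}^t(t-s)^{-\kappa-\sigma}\|R_u(s)\|_q\,ds .
\]
As $\kappa+\sigma<1$, it follows that $\|A^\kappa u\|_2$ is controlled. By \eqref{stokes}, so is $\|u\|_\infty$.

For $(q_1,q_2)=(2,4)$ and $(q_1,q_2)=(4,\infty)$, \eqref{R} and \eqref{heat} give
\[
\|c(t)\|_{W^{1,q_2}}\le C\tau^{-3/4}\|c(t-\tau)\|_{q_1}+C\int_{t-\tau}^t(t-s)^{-3/4}\big(\|n\|_{q_1}+\|u\|_\infty\|\nabla c\|_{q_1}\big)(s)\,ds .
\]
The first choice shows that $\|c\|_{W^{1,4}}$ is controlled, and the second then does the same for $\|c\|_{W^{1,\infty}}$.

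Finally, $|J|\le\rho\,(|u|+\chi|\nabla c|)$, so $\|J\|_4$ is controlled. By \eqref{ninf} with $s=\tau$, so is $\|n\|_\infty$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorems~\ref{thm1} and~\ref{thm2}]
Lemma~\ref{boot} with $\kappa=\gamma$ rules out \eqref{ext}, so $\Tm=\infty$. The same lemma with $\kappa=\frac{1+\lambda}2$, together with \eqref{stokes}, gives Theorem~\ref{thm2}. In particular, the norms in Theorem~\ref{thm1} are bounded for $t\ge1$.

On $\bar\Omega\times[0,1]$ the functions $n$, $c$ and $u$ are continuous, and $\|R_c\|_4$ is bounded on $(0,1)$ by Lemma~\ref{local}. Duhamel's formula from time $0$ and \eqref{heat} therefore give
\[
\|\nabla c(t)\|_\infty\le C\|\nabla c_0\|_\infty+C\sup_{(0,1)}\|R_c\|_4<\infty\qquad\text{for }0<t\le1 .
\]
This proves Theorem~\ref{thm1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
For the upper bounds we argue as in \cite{LC}. The function $\ell$ is concave with $\ell(0)=1$, so $s/\ell(s)$ is strictly increasing, and it is unbounded by \eqref{sqrt}. Thus $\overline m$ is well defined. Let $z=m/|\Omega|$. The Cauchy--Schwarz and Jensen inequalities give $m^2\le H\io\ell(n)\le H|\Omega|\ell(z)$, so \eqref{mass} yields
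\[
z'\le z\Big(r-\frac{\mu z}{\ell(z)}\Big).
\]
The right-hand side is negative for $z>\overline m$. Hence $z\le\max\{z(0),\overline m\}$ and $\limsup_{t\to\infty}z\le\overline m$.

For the lower bounds, \eqref{mass} and $\ell\ge1$ imply
\begin{equation}\label{low}
m'\ge(r-\mu\|n\|_\infty)\,m .
\end{equation}
By Lemma~\ref{boot} there is $t_1>0$ such that $\|n\|_\infty+\|J\|_4\le C$ on $[t_1,\infty)$. For $t\ge t_1+1$ and $0<s\le1$, \eqref{low} then gives $m(t-s)\le Cm(t)$, and \eqref{ninf} becomes
\[
\|n(t)\|_\infty\le C_2\big(s^{-1}m(t)+s^{1/4}\big)
\]
with $C_2$ independent of the initial data. Fix $s\in(0,1]$ with $C_2s^{1/4}\le\frac r{4\mu}$, and set $\underline M:=\frac{rs}{4\mu C_2}$. Whenever $t\ge t_1+1$ and $m(t)\le\underline M$, we have $\|n(t)\|_\infty\le\frac r{2\mu}$, so that $m'(t)\ge\frac r2m(t)$ by \eqref{low}. Therefore $m\ge\underline M$ from some finite time on. Since $m$ is continuous and positive on $[0,\infty)$, we also have $\inf_{t\ge0}m>0$.
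\end{proof}

\end{document}
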